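\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introDetect}{Theorem \ref{thm:detect}}
\newtheorem*{introCY}{Theorem \ref{thm:CY}}
\newtheorem*{introMain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\An}{\mathscr{A}}
\newcommand{\mt}{\operatorname{t}}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\cob}{\mathrm{Cob}}
\newcommand{\SkFun}{\underline{\mathrm{Sk}}}
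\newcommand{\pair}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\SkCat}{SkCat}
\DeclareMathOperator{\Bimod}{Bimod}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\WRT}{WRT}
\DeclareMathOperator{\DGGPR}{DGGPR}

\title{WRT at the boundary of Crane--Yetter, without Cerf theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ha\"ioun's theorem that the Witten--Reshetikhin--Turaev 3-TQFTs, semisimple or not, are recovered from a boundary condition to the once-extended Crane--Yetter 4-TQFT. It rests on one fact, which we prove in dimension three:
\begin{center}
A skein is determined by the 3-manifold invariants of its closures.
\end{center}
This allows us to define Crane--Yetter on a 4-manifold with corners by a formula that involves only a signature. Functoriality is then Novikov additivity, and the comparison with WRT is the same formula read in the universal construction.
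\end{abstract}
\tableofcontents

\section{Introduction}
A modular category gives rise to two topological field theories. The 3-dimensional one, due to Witten, Reshetikhin and Turaev \cite{RT,Tur}, respects gluing only up to scalars. The 4-dimensional one, due to Crane and Yetter \cite{CY}, is invertible. Walker \cite{WalkerNotes} and Freed--Teleman proposed that the second accounts for the scalars of the first, with WRT arising as a boundary condition. Ha\"ioun \cite{Hai} turned this proposal into a theorem, which also covers the non-semisimple theories of \cite{DGGPR} and \cite{CGHP}.

We give a simpler proof of this theorem by answering three questions. The first is:
\begin{quote}\it\centering
How much do invariants of closed 3-manifolds know about a skein?
\end{quote}
They know everything. Given a skein $s$ in a 3-manifold $M$, close $M$ up with a manifold $N$ containing a graph $t$, and let $\pair{s}{N,t}$ be the invariant of the result. In Section \ref{sec:detect} we show that these numbers determine $s$. Next:
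\begin{quote}\it\centering
What does a 4-manifold do to a skein?
\end{quote}
It multiplies each of these numbers by a power of a constant $\delta$:
\[
\pair{\cS(W)s}{N,t}=\delta^{\sigma(W\cup (N\times I))}\,\pair{s}{N,t}.
\]
In Section \ref{sec:CY} we take this as the definition of the Crane--Yetter theory $\cS$. A handle decomposition of $W$ shows that the skein $\cS(W)s$ exists. Since it is unique, two handle decompositions never have to be compared. The last question is:
\begin{quote}\it\centering
Why is the boundary theory WRT?
\end{quote}
A vector in a WRT state space is also determined by its closures, this time by definition. So the displayed formula is an identity between WRT vectors, and in Section \ref{sec:WRT} we see that it is the required one.

\subsection{Context}
\paragraph{The original proof}
In \cite{Hai}, the 2-functor $\cS$ is built from a presentation of the cobordism bicategory \cite{HaiHandle}. This presentation extends the one of \cite{Juh} and rests on Cerf theory, and its relations are checked in \cite{CGHP}. Invertibility of $\cS$ is deduced from \cite{CGHP} and a theorem of Schommer-Pries \cite{SP}. That $\cS(W)$ depends only on the signature is deduced from the stable classification of simply connected 4-manifolds. The comparison map is shown to be bijective by a dimension count, using the computation of state spaces in \cite{DGGPR}. None of these steps is needed here. The statements, the definitions and the boundary condition are those of \cite{Hai}, but we use none of its results.

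\paragraph{Skein modules and state spaces}
In the semisimple case it is well known that surgery identifies the skein modules of manifolds with the same boundary. See Sikora \cite{Sik} for the Kauffman bracket, and Tham \cite{Tham} and Kinnear--Runkel \cite[Sec.~4]{KR} for modular fusion categories. Our detection theorem follows this idea. Its handlebody case adapts the use of the Hopf pairing in \cite[Sec.~4]{DGGPR}. For skeins without endpoints, it amounts to the injectivity in \cite[Lem.~6.8]{Hai}, which is obtained there at the end, from the 4-dimensional theory. Our contribution is to prove it first and to derive the 4-dimensional theory from it.

\paragraph{Surgery axioms}
The operations on graphs associated with handles come from \cite{WalkerNotes,CGHP}, and our check that those of index 1 and 2 are well defined is modeled on \cite{CGHP}. Their effect on closed invariants is a form of the surgery axioms of \cite{BHMV,DGGPR}. The skein-theoretic relation between Crane--Yetter and the signature goes back to Roberts \cite{Rob95}.

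\subsection{Results}
Let $\cA$ be a modular category, not necessarily semisimple, with a modified trace of global dimension $1$. For semisimple $\cA$, choosing this trace amounts to choosing a square root of the global dimension of $\cA$.

\paragraph{Detecting skeins}
\begin{introDetect}
For every compact oriented 3-manifold $M$ and every labeling $X$ of its boundary, an admissible skein $s\in\Sk(M;X)$ is determined by the numbers $\pair{s}{N,t}$.
\end{introDetect}

\paragraph{Once-extended Crane--Yetter}
\begin{introCY}
Skein categories and skein modules extend to a unique once-extended 4-TQFT $\cS:\Cob_{2+1+1}\to\Bimod^{hop}$ which acts on handles by the operations of \cite{CGHP}.
\end{introCY}

\paragraph{Recovering WRT}
Extension by the empty skein is a boundary condition $\cR$ to $\cS$. Together they define a functor $\An$ on cobordisms equipped with bounding manifolds. The main theorem, which is \cite[Thms.~6.6 and 6.7]{Hai}, compares it with the usual 3-TQFT $V$. Here $V=\WRT_\cA$ if $\cA$ is semisimple. Otherwise $V=\DGGPR_\cA$, and every component of a 3-cobordism must have incoming boundary.
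\begin{introMain}
There is a symmetric monoidal natural isomorphism filling the triangle
\[
\begin{tikzcd}
\cob_{2+1}^{filled}\ar[rr,"\An"]\ar[dr,"\pi"']&&\Vect\\
&\widetilde\cob_{2+1}\ar[ur,"V"']&
\end{tikzcd}
\]
\end{introMain}
The projective version \cite[Thm.~7.4]{Hai} follows in Section \ref{sec:proj}.

\paragraph{What is assumed}
Two results are needed to state the main theorem, and we cite them, as \cite{Hai} does: excision for skein modules, and the existence of the invariant of closed 3-manifolds, which rests on Kirby's theorem. We otherwise use standard properties of the coend of $\cA$ and classical topology. We do not treat the extension of \cite[Thm.~4.2]{Hai} to non-modular categories, which plays no role in the main theorem.

\section{Background}\label{sec:background}
\subsection{Cobordisms and signatures}
Manifolds are compact, smooth and oriented. The bicategory $\Cob_{2+1+1}$ consists of closed surfaces, collared 3-cobordisms, and diffeomorphism classes of 4-cobordisms with corners $W:M\Rightarrow M'$, whose side boundary is $\partial M\times I$. The bicategory $\Cob_{2+1+\varepsilon}$ has isotopy classes of diffeomorphisms as 2-morphisms instead, and maps to $\Cob_{2+1+1}$ by mapping cylinders. The target $\Bimod$ consists of linear categories, profunctors and natural transformations, and $hop$ reverses its 1-morphisms.

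We orient $W$ so that $\partial W$ contains $M$ and $-M'$. Thus $W:M\Rightarrow\emptyset$ has boundary $M$.\footnote{With the opposite convention, replace $\sigma(W)$ by $-\sigma(W)$ everywhere, including in the functor $\pi$ of Section \ref{sec:WRT}.} If $\partial N=-\partial M$, we write
\[
W_N:=W\cup(N\times I)\ :\ M\cup N\Rightarrow M'\cup N .
\]
This is a cobordism between closed 3-manifolds. We use three classical facts.
\begin{description}
\item[Handles:] Every $W$ is a composite of mapping cylinders and traces of handles attached away from the side boundary.
\item[Lickorish--Wallace:] Two connected 3-manifolds with the same boundary differ, relative to the boundary, by surgery on a framed link in the interior, see \cite{Rob97}. Hence any two 3-manifolds with the same boundary are joined by some $W$.
\item[Novikov:] The signature $\sigma$ is additive under gluing along closed 3-manifolds, see \cite{Kir}.
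\end{description}

\subsection{Modular categories}
Let $\cA$ be a finite ribbon tensor category over an algebraically closed field $\Bbbk$, and $\cI$ its ideal of projective objects, which are also the injective ones. The coend $\cL=\int^{Q}Q^*\otimes Q$, with structure maps $i_Q$, can be computed over $\cA$, over $\cI$, or over one projective generator \cite[Sec.~5.1]{KL}. It is a Hopf algebra with product $\mu$, unit $i_\unit$, coproduct $\Delta$, counit $e$ and Hopf pairing $\omega$. We assume that $\cA$ is \textbf{modular}, which means that $\omega$ is non-degenerate. The following facts are in \cite{KL} and \cite[Sec.~2 and Lem.~4.4]{DGGPR}.

There is a two-sided integral $\kappa:\unit\to\cL$, unique up to a scalar. It is fixed by the antipode, and the copairing $\Delta\kappa$ is non-degenerate. The form $\lambda=\omega(\kappa\otimes\id)$ is a cointegral, and $\kappa$ can be scaled so that $\lambda\kappa=1$. We fix one of the two such scalings. Then
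\begin{equation}\label{eq:hopf}
\mu(\kappa\otimes\id)=\mu(\id\otimes\kappa)=\kappa e,\qquad (\lambda\otimes\id)\Delta\kappa=i_\unit .
\end{equation}

There is a non-zero modified trace $\mt$ on $\cI$, unique up to a scalar. For $P\in\cI$, the pairing $\mt_P(x\circ y)$ between $x\in\Hom(\unit,P)$ and $y\in\Hom(P,\unit)$ is non-degenerate. Let $(x_i)$ and $(x^i)$ be dual bases and put $\Lambda_P=\sum_i x_i\circ x^i$. Exactly one scaling of $\mt$ satisfies
\begin{equation}\label{eq:cut}
\lambda\circ i_P=\mathrm{ev}_P\circ(\id\otimes\Lambda_P)\qquad\text{for all }P\in\cI,
\end{equation}
and we fix it. Our $\kappa$ and $\mt$ are the integral and trace of \cite{DGGPR} divided by a square root of the modularity parameter. This is the normalization ``global dimension $1$'' of \cite{Hai}.

Let $\varepsilon:P_\unit\to\unit$ be the projective cover. Then $\Hom(P_\unit,\unit)=\Bbbk\varepsilon$ and $\Hom(\unit,P_\unit)=\Bbbk\eta$, where we choose $\eta$ with $\mt_{P_\unit}(\eta\varepsilon)=1$. Thus $\Lambda_{P_\unit}=\eta\varepsilon$.

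\subsection{Skein theory}
A \textbf{labeling} $X$ of a surface is a finite, possibly empty, set of framed signed points colored by $\cI$. A graph in a 3-manifold $M$ is \textbf{admissible} if it has a projective edge in every component of $M$. The \textbf{skein module} $\Sk(M;X)$ is spanned by admissible $\cI$-colored ribbon graphs ending on $X\subset\partial M$. The relations are isotopy and the linear relations of $\cA$, applied in cubes whose boundary meets the graph. We omit $X$ when it is empty. If $\cA$ is semisimple, a trivial circle colored by $\unit$ stands for the empty graph, and all admissibility conditions are void.

The category $\SkCat(\Sigma)$ has as objects the labelings that meet every component of $\Sigma$, and as morphisms the skeins in $\Sigma\times I$. Disjoint union gives the tensor product of skein modules. Excision \cite[Thm.~2.21]{BH}, \cite[Thm.~3.1]{RST} says that the union of graphs is an isomorphism
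\begin{equation}\label{eq:excision}
\int^{X'\in\SkCat(\Sigma)}\Sk(M_1;X,X')\otimes\Sk(M_2;X',X'')\ \xrightarrow{\ \sim\ }\ \Sk(M_1\cup_\Sigma M_2;X,X'').
\end{equation}
Unions of graphs are associative and commute with diffeomorphisms. So these isomorphisms make skein categories and skein modules a symmetric monoidal 2-functor
\[
\SkFun:\Cob_{2+1+\varepsilon}\to\Bimod^{hop}.
\]

We will often use two moves that do not change a skein. The first is to \textbf{fuse} parallel strands into one, colored by their tensor product. The second is to grow a \textbf{tail} on an edge colored by $P\in\cI$. For this, insert a section $P\to P_\unit\otimes P$ of $\varepsilon\otimes\id_P$, and end the new $P_\unit$-edge with a coupon $\varepsilon$. Dually, a retraction of $\eta\otimes\id_P$ gives a tail with a coupon $\eta$. The tip of a tail can be dragged anywhere in its component of $M$.

\subsection{Red curves}
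Let $K$ be an oriented framed knot disjoint from an admissible graph $T$. Drag an edge of $T$, of color $P$, next to $K$. Given $Q\in\cI$ and $h:P\to Q^*\otimes Q\otimes P$, open $K$ at this point, color it by $Q$, and attach its two ends to a coupon $h$ placed on the edge. The resulting skein is linear in $h$. It is dinatural in $Q$, because coupons slide along $K$. Since $\Hom(P,-\otimes P)$ is exact, it depends only on the class
\[
\bar h=(i_Q\otimes\id_P)h\ \in\ \Hom(P,\cL\otimes P)=\int^{Q\in\cI}\Hom(P,Q^*\otimes Q\otimes P).
\]
The union of $T$ and the \textbf{red} knot $K$ is, by definition, the skein with $\bar h=\kappa\otimes\id_P$. Red links are treated one component at a time.

The next rules are standard \cite{DGGPR,CGHP}. We include the arguments, which show that the boundary of $M$ plays no part. Meridians are always $0$-framed.

\begin{lemma}\label{lem:red}
The skein defined by a red knot is independent of the dragged edge and of the orientation of the knot. Moreover:
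\begin{description}
\item[Sliding:] any strand can be slid over a red knot;
\item[Cutting:] a red meridian around a strand colored by $P\in\cI$ equals a coupon $\Lambda_P$ on that strand;
\item[Erasing:] a red knot and a red meridian of it can be erased together.
\end{description}
\end{lemma}
\begin{proof}
Two dragged edges $P$ and $P'$ can be moved along $K$ to the same point and fused. Both choices then have class $\kappa\otimes\id_{P\otimes P'}$. Reversing $K$ applies the antipode to $\kappa$, which fixes it.

After sliding a strand $U$ over $K$, fuse $K$ with the new parallel strand. In the class $\bar h$, this multiplies $\kappa$ by the $\cL$-leg of the canonical coaction $U\to\cL\otimes U$. By the first identity of \eqref{eq:hopf}, the class is still $\kappa\otimes\id$.

Cutting is \eqref{eq:cut}, since the meridian contributes $\omega(\kappa\otimes i_P)=\lambda i_P$. For the same reason, a red meridian of $K$ replaces $\kappa$ by $(\lambda\otimes\id)\Delta\kappa=i_\unit$. The class $i_\unit\otimes\id_P$ is represented by a tail running once along $K$, and this tail can be retracted.
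\end{proof}

\subsection{The invariant of closed 3-manifolds}\label{ssec:closed}
We recall the following from \cite[Secs.~3 and 4]{DGGPR}. A \textbf{bichrome graph} consists of an $\cA$-colored ribbon graph and red circles. The red circles may pass through \textbf{bichrome coupons}, which stand for $i_Q:Q^*\otimes Q\to\cL$ or its analogue for the end. The Reshetikhin--Turaev functor extends to a monoidal functor $F$ on bichrome graphs: one opens each red circle, applies the universal property of $\cL$, and precomposes with $\kappa$.

If $T\subset S^3$ is the closure of a graph $T_P$ from $P\in\cI$ to itself, put $F'(T)=\mt_P(F(T_P))$. Let $\delta\in\Bbbk^\times$ be the value of $F$ on the red $(+1)$-framed unknot. Let $Y$ be obtained by surgery on a framed link $L\subset S^3$, which we color red, and let $T\subset Y$ be an admissible bichrome graph. Then
\begin{equation}\label{eq:closed}
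\langle Y,T\rangle:=\delta^{-\sigma(L)}F'(L\cup T)
\end{equation}
is an invariant of $(Y,T)$. It is extended multiplicatively to disjoint unions. It is unchanged by skein relations, by fusing, and by replacing a red circle with a $Q$-colored one as above.

\section{Skeins are determined by their closures}\label{sec:detect}
\begin{definition}
A \textbf{test} for $(M,X)$ is a pair $\tau=(N,t)$, where $\partial N=-\partial M$ and $t\subset N$ is a bichrome graph ending on $X$, with a projective edge in every closed component of $N$. It defines a linear form on $\Sk(M;X)$,
\[
\pair{s}{\tau}:=\langle M\cup N,\ s\cup t\rangle .
\]
\end{definition}
The tests depend only on $(\partial M,X)$, so they can be used to compare skeins in different manifolds.

\subsection{The handle operations}
Let $W:M\Rightarrow M'$ be the trace of a $k$-handle and $T\subset M$ an admissible graph. We define a linear combination $Z_kT$ of admissible graphs in $M'$. For now it is allowed to depend on choices.

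\paragraph{The 4-handle} Delete the component $S^3$, and multiply by the value of $F'$ on the graph it contains.

\paragraph{The 3-handle} By dragging and fusing edges, arrange that $T$ crosses the attaching sphere in one strand, of color $P$. Cut this strand, close its two ends with coupons $x^i$ and $x_i$, and sum over $i$.

\paragraph{The 2-handle} Move $T$ off the attaching knot $K$, and add the core $K^*$ of the new solid torus in red, with the product framing.

\paragraph{The 1-handle} Lead an $\varepsilon$-tail to one attaching ball and an $\eta$-tail to the other. Remove the two tips and join the tails across the belt sphere.

\paragraph{The 0-handle} In the new component $S^3$, put the graph $\Gamma_0$ made of one $P_\unit$-edge from $\eta$ to $\varepsilon$. It satisfies $F'(\Gamma_0)=1$.

\medskip
These are the operations of \cite{CGHP} and \cite[Sec.~4.2]{Hai}. Indeed, the lifts of $\kappa\otimes\id_P$ give their chromatic morphisms \cite[Thm.~1.10]{CGHP}, and the cutting rule says that the identity is a gluing morphism, so that their constant $\zeta$ is $1$.

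\begin{lemma}\label{lem:surgery}
For all choices and every test $\tau=(N,t)$, we have $\pair{Z_kT}{\tau}=\delta^{\sigma(W_N)}\pair{T}{\tau}$.
\end{lemma}
\begin{proof}
Put $Y=M\cup N$ and $Y'=M'\cup N$. We may ignore the components that the handle does not touch. For $k\neq2$ we have $H_2(W_N,Y)=0$, so $\sigma(W_N)=0$. The cases $k=4$ and $k=0$ then hold by definition.

Let $k=3$. If the sphere does not separate $Y$, a surgery link for $Y$ is obtained from one for $Y'$ by adding a meridian of the strand $P$, split from the other surgery curves. This does not change the signature, and the cutting rule gives the claim. If the sphere separates, choose a surgery link that it splits. The two sides evaluate under $F$ to some $x:\unit\to P$ and $y:P\to\unit$, and the claim is the dual basis identity $\mt_P(xy)=\sum_i\mt_P(xx^i)\mt_P(x_iy)$.

The case $k=1$ follows. As $\Lambda_{P_\unit}=\eta\varepsilon$, applying $Z_3$ along the belt sphere turns $Z_1T$ back into $T$ with two tails.

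Let $k=2$, and let $L$ be a surgery link for $Y$. Then $L\cup K$ is one for $Y'$, in which $K^*$ appears as a meridian of $K$. By the erasing rule,
\[
\pair{Z_2T}{\tau}=\delta^{-\sigma(L\cup K)}F'(L\cup T\cup t)=\delta^{\sigma(L)-\sigma(L\cup K)}\pair{T}{\tau}.
\]
By Novikov additivity and our orientation convention, the exponent is $\sigma(W_N)$.
\end{proof}

\begin{lemma}\label{lem:onto}
For $k=1,2$, the operation $Z_k$ induces a surjective linear map $\Sk(M;X)\to\Sk(M';X)$.
\end{lemma}
\begin{proof}
The cube of a skein relation can be moved off the attaching region, and the tails or the dragged edge can be chosen outside the cube. So $Z_k$ descends to skein modules as soon as it is independent of choices and invariant under isotopy.

Let $k=2$. Passing a strand of $T$ through $K$ changes $Z_2T$ by a slide over the red knot $K^*$, so $Z_2$ is well defined. Surgery on $K^*$ gives $M$ back. Both composites of the two maps $Z_2$ add a red knot together with a red meridian. By the erasing rule, the two maps are mutually inverse.

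Let $k=1$. We use the following observation.
\begin{quote}
$(*)$ If a graph meets a sphere in exactly two strands, colored by $P,P'\in\cI$, then inserting $\Lambda_P$ in the first gives the same skein as inserting $\Lambda_{P'}$ in the second.
\end{quote}
This is the cutting rule, as a red equator separating the strands is a meridian of each of them.

Given two pairs of tails for $T$, make them disjoint and join both pairs across the belt sphere. Inserting $\Lambda_{P_\unit}=\eta\varepsilon$ in either of the two strands breaks it into tails, which retract. So by $(*)$, the two pairs give the same skein $Z_1T$. A generic isotopy of $T$ avoids the centers of the attaching balls, so $Z_1$ is well defined.

Now take a graph in $M'$, and arrange that it crosses the belt sphere in one strand $P$. Grow an $\varepsilon$-tail on one side and an $\eta$-tail on the other, with tips facing each other. They form a second strand through the sphere, carrying a coupon $\Lambda_{P_\unit}$. By $(*)$, we can remove this coupon and insert $\Lambda_P=\sum_ix_ix^i$ in the first strand. Each term now crosses the sphere only in the joined tails, so it lies in the image of $Z_1$.
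\end{proof}

\subsection{Detection}
\begin{theorem}\label{thm:detect}
Let $M$ be a 3-manifold and $X$ a labeling of $\partial M$. If $s\in\Sk(M;X)$ satisfies $\pair{s}{\tau}=0$ for every test $\tau$, then $s=0$.
\end{theorem}
\begin{proof}
\emph{Reduction to handlebodies.} The statement passes to disjoint unions, since products of separating families of linear forms separate a tensor product. It also passes from $M$ to $M'$ along a handle of index $k=1,2$. Indeed, any $s'\in\Sk(M';X)$ is of the form $Z_ks$ by Lemma \ref{lem:onto}, and if all tests vanish on $s'$ then they vanish on $s$ by Lemma \ref{lem:surgery}. By Lickorish--Wallace, every $M$ is obtained from a disjoint union of handlebodies and 3-spheres by connected sums and surgeries on knots. So we may assume that $M$ is a handlebody or $S^3$.

\emph{The sphere and the unlabeled ball.} Grow an $\varepsilon$-tail on a graph, and enclose everything but its tip in a cube. The content of the cube evaluates in $\Hom(\unit,P_\unit)=\Bbbk\eta$. So the skein module is spanned by $\Gamma_0$, and $\langle S^3,\Gamma_0\rangle=1$.

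\emph{Other handlebodies.} We show that every linear form $\varphi$ on $\Sk(M;X)$ is given by a test. Let $g$ be the genus, and $U$ the tensor product of the colors of $X$, dualized at negative points. As $g>0$ or $X\neq\emptyset$, the object
\[
E_Q=Q_1^*\otimes Q_1\otimes\dots\otimes Q_g^*\otimes Q_g\otimes U
\]
is projective for every $Q=(Q_1,\dots,Q_g)\in\cI^g$. Draw in $S^3$ a coupon $x:\unit\to E_Q$ with its legs pointing up, and join each pair of legs $Q_j^*,Q_j$ by a cap. Identify $M$ with a regular neighborhood of this picture, so that the remaining legs end on $X$. We obtain a skein $[x]$. These skeins span $\Sk(M;X)$: make a graph cross a meridian disk of each handle in one strand, and evaluate what lies in the remaining ball.

By non-degeneracy of $\mt$, there is a unique $f_Q:E_Q\to\unit$ with $\varphi[x]=\mt_{E_Q}(x\circ f_Q)$ for all $x$. Coupons slide along the caps and $\mt$ is cyclic, so $f_Q$ is dinatural in each $Q_j$. Hence
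\[
f_Q=f\circ(i_{Q_1}\otimes\dots\otimes i_{Q_g}\otimes\id_U)\qquad\text{for some } f:\cL^{\otimes g}\otimes U\to\unit .
\]

It remains to realize $f$ by a graph in $N=\overline{S^3\setminus M}$. Encircle each handle of $M$ by a red circle that carries one bichrome coupon, with its $\cL$-colored edge pointing up. By the definitions of $\omega$ and $\Delta$, the $j$-th cap and its red circle evaluate under $F$ to $\Theta\circ i_{Q_j}$, where
\[
\Theta=(\omega\otimes\id_\cL)\circ(\id_\cL\otimes\Delta\kappa):\cL\to\cL .
\]
This map is invertible, because $\omega$ and $\Delta\kappa$ are non-degenerate. Let $t\subset N$ consist of the $g$ red circles and a coupon $f\circ((\Theta^{-1})^{\otimes g}\otimes\id_U)$ at the top, attached to the $\cL$-colored edges and to $X$. This graph does not depend on $Q$ or $x$, and
\[
\pair{[x]}{N,t}=F'([x]\cup t)=\mt_{E_Q}(x\circ f_Q)=\varphi[x].\qedhere
\]
\end{proof}

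\section{Extended Crane--Yetter from the signature}\label{sec:CY}
\subsection{The construction}
\begin{theorem}\label{thm:CY}
For every $W:M\Rightarrow M'$ and every labeling $X$ of $\partial M$, there is a unique linear map $\cS(W):\Sk(M;X)\to\Sk(M';X)$ such that
\begin{equation}\label{eq:main}
\pair{\cS(W)s}{\tau}=\delta^{\sigma(W_N)}\pair{s}{\tau}\qquad\text{for every test }\tau=(N,t).
\end{equation}
These maps extend $\SkFun$ to a symmetric monoidal 2-functor $\cS:\Cob_{2+1+1}\to\Bimod^{hop}$. It is the only extension that is given by $Z_0,\dots,Z_4$ on handles.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:detect}, for each $s$ at most one skein $\cS(W)s$ solves \eqref{eq:main}. For the mapping cylinder of a diffeomorphism $f$, the signature vanishes and $f_*s$ is a solution. For the trace of a $k$-handle, applying $Z_k$ to graphs representing $s$ gives a solution, by Lemma \ref{lem:surgery}. Solutions can be composed, since
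\[
\sigma((W'\circ W)_N)=\sigma(W'_N)+\sigma(W_N)
\]
by Novikov additivity. So a solution exists for every $W$. By uniqueness, $\cS(W)$ is linear, and $\cS$ respects vertical composition, agrees with $\SkFun$ on diffeomorphisms, and agrees with $Z_k$ on handles.

Let $M_2$ be glued to $M$ along some boundary components, and let $s_2$ be a skein in $M_2$ with matching labeling. A test $(N,t)$ for $M\cup M_2$ gives a linear combination of tests $(M_2\cup N,s_2\cup t)$ for $M$. Moreover $(W\cup(M_2\times I))_N=W_{M_2\cup N}$. By uniqueness again,
\begin{equation}\label{eq:local}
\cS\big(W\cup(M_2\times I)\big)(s\cup s_2)=\cS(W)s\cup s_2 .
\end{equation}
When $M_2$ is a cylinder, this says that $\cS(W)$ is natural in $X$, so it is a 2-morphism of $\Bimod$. In general it says that the isomorphisms \eqref{eq:excision} are natural for 4-cobordisms in each variable. When the gluing surface is empty, it says the same of the monoidal structure. The other axioms of a symmetric monoidal 2-functor involve only diffeomorphisms, so they are inherited from $\SkFun$.

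Finally, mapping cylinders and handles generate all 2-morphisms, so there is no other extension with these values on handles.
\end{proof}
By the last assertion, $\cS$ is the once-extended Crane--Yetter theory of \cite{Hai}.

\subsection{Properties}
\begin{proposition}\label{prop:inv}
For $W_1,W_2:M\Rightarrow M'$ we have $\cS(W_1)=\delta^{\sigma(W_1)-\sigma(W_2)}\cS(W_2)$. The theory $\cS$ is invertible.
\end{proposition}
\begin{proof}
Cut $W_N$ along a copy of $\partial W$ pushed into $W$. Novikov additivity shows that $\sigma(W_N)-\sigma(W)$ depends only on $M$, $M'$ and $N$. The formula now follows from \eqref{eq:main} and Theorem \ref{thm:detect}.

In particular every $W:M\Rightarrow M$ acts by a power of $\delta$. Any two parallel 3-cobordisms are joined by 2-morphisms in both directions. Hence every $\cS(W)$ is invertible, and parallel 3-cobordisms have isomorphic images. The two composites of $M$ with its reverse are parallel to identities, so $\cS(M)$ is an equivalence. As every surface bounds, every $\cS(\Sigma)$ is equivalent to the unit.
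\end{proof}

\section{The boundary condition}\label{sec:boundary}
From now on, if $\cA$ is not semisimple, we only allow as 1-morphisms the \textbf{non-compact} 3-cobordisms, those with incoming boundary in every component. We leave this out of the notation. There is no restriction on bounding manifolds, and none at all if $\cA$ is semisimple.

\begin{definition}
A \textbf{boundary condition} to $\cS$ is a symmetric monoidal oplax transformation $\cR$ from the trivial theory to $\SkFun$, see \cite{FT,JFS} and \cite[Def.~5.1]{Hai}. It consists of a presheaf $\cR(\Sigma)$ on $\SkCat(\Sigma)$ for each surface, and a map $\cR(M):\cR(\Sigma)\Rightarrow\cS(M)\circ\cR(\Sigma')$ for each $M:\Sigma\to\Sigma'$. These must be compatible with identities, composition, diffeomorphisms and disjoint union.
\end{definition}

Following \cite{WalkerNotes,Hai}, put $\cR(\Sigma)(X)=\Sk(\Sigma\times I;X,\emptyset)$. By \eqref{eq:excision}, the presheaf $\cS(M)\circ\cR(\Sigma')$ is $\Sk(M;-,\emptyset)$. Let $\cR(M)$ be induced by the inclusion of the incoming collar $\Sigma\times I\hookrightarrow M$. Our restriction on $M$ ensures that graphs stay admissible.

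\begin{proposition}\label{prop:boundary}
These data define a boundary condition to $\cS$.
\end{proposition}
\begin{proof}
Let $M_0$ be any cobordism with target $\Sigma$. Under \eqref{eq:excision}, the map $\cR(M)$ whiskered by $\cS(M_0)$ is
\begin{equation}\label{eq:incl}
\Sk(M_0;X,\emptyset)\to\Sk(M_0\cup M;X,\emptyset),\qquad s\mapsto s .
\end{equation}
The monoidal structure is the disjoint union of graphs. The axioms hold because inclusions compose, and commute with collar-preserving diffeomorphisms and with disjoint unions.
\end{proof}

\section{Recovering WRT}\label{sec:WRT}
\subsection{The two theories}
\begin{definition}
The category $\cob_{2+1}^{filled}$ has as objects the pairs $(\Sigma,H)$, where $H$ is any 3-manifold with $\partial H=\Sigma$. A morphism $(\Sigma,H)\to(\Sigma',H')$ is a pair $(M,W)$, up to diffeomorphism, with $M:\Sigma\to\Sigma'$ and $W:H\cup M\Rightarrow H'$.

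The \textbf{anomalous theory} $\An:\cob_{2+1}^{filled}\to\Vect$ sends $(\Sigma,H)$ to $\cS(H)\circ\cR(\Sigma)$. It sends $(M,W)$ to $\cR(M)$ followed by $\cS(W)$, both suitably whiskered. By \eqref{eq:excision}, \eqref{eq:local} and \eqref{eq:incl}, this means that
\[
\An(\Sigma,H)=\Sk(H),\qquad \An(M,W)\,s=\cS(W)s,
\]
where on the right $s\in\Sk(H)$ is regarded as a skein in $H\cup M$.
\end{definition}

The category $\widetilde\cob_{2+1}$ consists of surfaces with a Lagrangian $\ell\subset H_1(\Sigma;\mathbb R)$, and cobordisms with an integer weight. Composition adds the weights and corrects the sum by a Maslov index, which does not depend on the weights. By Wall's theorem \cite{Wall}, the correction makes
\[
\pi(\Sigma,H)=\big(\Sigma,\ \ker(H_1(\Sigma;\mathbb R)\to H_1(H;\mathbb R))\big),\qquad \pi(M,W)=(M,\sigma(W))
\]
a symmetric monoidal functor $\cob_{2+1}^{filled}\to\widetilde\cob_{2+1}$, see \cite{WalkerOnWitten}. We will need nothing else about it.

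\begin{definition}
The functor $V:\widetilde\cob_{2+1}\to\Vect$ is the universal construction \cite{BHMV} applied to \eqref{eq:closed}. The space $V(\Sigma,\ell)$ is spanned by symbols $[M,T,n]$, where $\partial M=\Sigma$, the graph $T\subset M$ is admissible and bichrome, and $n\in\mathbb Z$. Such a symbol pairs with a test $(N,t)$ of weight $n'\in\mathbb Z$ to give
\[
\delta^{m}\,\langle M\cup N,T\cup t\rangle,\qquad m=\text{the weight of }(N,n')\circ(M,n).
\]
A linear combination of symbols is zero exactly when all its pairings vanish. Cobordisms act by gluing, and the monoidal structure is disjoint union.
\end{definition}
This is the theory $\DGGPR_\cA$, and for semisimple $\cA$ it is $\WRT_\cA$, see \cite[Sec.~4]{DGGPR} and \cite{Tur}.

\subsection{The comparison}
\begin{theorem}\label{thm:main}
The maps $\Phi_H:\Sk(H)\to V(\pi(\Sigma,H))$, $s\mapsto[H,s,0]$, form a symmetric monoidal natural isomorphism $\An\Rightarrow V\circ\pi$.
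\end{theorem}
\begin{proof}
The pairings of $[H,s,0]$ are the numbers $\pair{s}{\tau}$, up to powers of $\delta$ that do not depend on $s$. So $\Phi_H$ is well defined, and it is injective by Theorem \ref{thm:detect}. It is monoidal because both monoidal structures are disjoint union.

We claim that for every $M$ with boundary $\Sigma$, every $W:M\Rightarrow H$ and every $s\in\Sk(M)$,
\begin{equation}\label{eq:inV}
[M,s,\sigma(W)]=\Phi_H(\cS(W)s).
\end{equation}
Pair both sides with a test $\tau=(N,t)$, and choose $W':H\cup N\Rightarrow\emptyset$. Changing the weight of the test rescales both pairings equally, so we may take it to be $\sigma(W')$. Since $\pi$ is a functor, the weights of the closed manifolds $M\cup N$ and $H\cup N$ are the signatures of their fillings $W'\circ W_N$ and $W'$. The two pairings are therefore
\[
\delta^{\sigma(W')+\sigma(W_N)}\pair{s}{\tau}\qquad\text{and}\qquad\delta^{\sigma(W')}\pair{\cS(W)s}{\tau}.
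\]
They agree by \eqref{eq:main}, which proves the claim.

For naturality, let $(M,W):(\Sigma,H)\to(\Sigma',H')$. Applying $\pi$ to $(M,W)\circ(H,\id_H)=(H\cup M,W)$ and then using \eqref{eq:inV}, we get
\[
V(M,\sigma(W))\,\Phi_H(s)=[H\cup M,s,\sigma(W)]=\Phi_{H'}(\cS(W)s)=\Phi_{H'}(\An(M,W)s).
\]

For surjectivity, take a generator $[M,T,n]$. Replace its red circles with colored ones. Then run a tail along each non-projective edge and fuse the two. By Section \ref{ssec:closed} the vector is unchanged, and $T$ is now $\cI$-colored. Choose any $W:M\Rightarrow H$. By \eqref{eq:inV}, we have $[M,T,n]=\delta^{n-\sigma(W)}\Phi_H(\cS(W)T)$.
\end{proof}

\section{The projective theory}\label{sec:proj}
We recall the target $\mathbb P\!\Vect$ from \cite[Def.~7.1]{Hai}. An object is a profunctor $r:\unit\to C$, with $C$ invertible in $\Bimod$. A 1-morphism from $r$ to $r'$ is an equivalence $h:C'\to C$ with a map $r\Rightarrow h\circ r'$. A 2-morphism is an isomorphism of equivalences compatible with these maps. Taking $C$ and $h$ trivial gives a functor $\mathbb P:\Vect\to\mathbb P\!\Vect$. We write $u$ for the forgetful functors to the ordinary cobordism category $\cob_{2+1}$.

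\begin{theorem}\label{thm:proj}
The boundary condition is a projective TQFT $\cR:\cob_{2+1}\to\mathbb P\!\Vect$, and $V$ is a resolution of it: there is a symmetric monoidal pseudo-natural equivalence $\mathbb P\circ V\simeq\cR\circ u$ on $\widetilde\cob_{2+1}$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:inv}, $\cR$ takes values in $\mathbb P\!\Vect$. By the same proposition, all diffeomorphisms between two given cobordisms induce the same map, as mapping cylinders have signature zero. So $\cR$ descends to $\cob_{2+1}$.

On $\cob_{2+1}^{filled}$, the equivalences $\cS(H)$ and the isomorphisms $\cS(W):\cS(H)\circ\cS(M)\Rightarrow\cS(H')$ form a symmetric monoidal pseudo-natural equivalence $\mathbb P\circ\An\simeq\cR\circ u$. Indeed, $\cS(W)$ is a 2-morphism of $\mathbb P\!\Vect$ by the definition of $\An(M,W)$, and the axioms hold because $\cS$ is a symmetric monoidal 2-functor. Theorem \ref{thm:main} turns this into an equivalence $\mathbb P\circ V\circ\pi\simeq\cR\circ u\circ\pi$.

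By Proposition \ref{prop:inv}, these data descend to the quotient of $\cob_{2+1}^{filled}$ that identifies $(M,W_1)$ and $(M,W_2)$ when $\sigma(W_1)=\sigma(W_2)$. On this quotient $\pi$ is faithful. It is full, since fillings exist and adding copies of $\pm\mathbb{CP}^2$ realizes every signature. It is essentially surjective, since surfaces bound and cylinders give isomorphisms $(\Sigma,\ell)\cong(\Sigma,\ell')$. So $\pi$ induces a symmetric monoidal equivalence, along which we transport the data to $\widetilde\cob_{2+1}$.
\end{proof}

\end{document}
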